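\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\Hp{\mathbb{H}}
\def\Mod{{\rm Mod}}
\def\WP{{\rm WP}}
\def\TZ{{\rm TZ}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{The large scale geometry of the Takhtajan--Zograf metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Takhtajan--Zograf metric on Teichm\"uller space up to quasi-isometry. The metric attached to one cusp is quasi-isometric to the arc graph at that cusp, and is Gromov hyperbolic in every genus. For the sum over all cusps we obtain a distance formula and compute the rank. The translation length of a pseudo-Anosov class is shown to be comparable to the cusp area of its mapping torus.
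\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson metric connects the K\"ahler geometry of Teichm\"uller space with the combinatorics of curves and with hyperbolic $3$-manifolds. Wolpert \cite{W87} showed that it is geodesically convex, although it is incomplete. Brock \cite{Br1} found a combinatorial model for it, and in \cite{Br2} he compared its translation lengths with volumes of mapping tori. Its rank was computed by Behrstock and Minsky \cite{BM}. Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where $3g-3+n\geq1$, and let $\T$ be its Teichm\"uller space. The basic result is the following (\cite{Br1}, \cite{BF}).

\begin{thm}\label{brock}
The space $(\T,d_{\WP})$ is quasi-isometric to the pants graph of $S$. It is Gromov hyperbolic if and only if $3g-3+n\leq2$.
\end{thm}

When $n\geq1$, the cusps give further natural K\"ahler metrics, which Takhtajan and Zograf \cite{TZ} discovered in the local index theorem for punctured surfaces. Their K\"ahler forms are multiples of curvature forms of the cotangent lines at the punctures, see \cite{We}, \cite{W07}. Obitsu \cite{Ob} proved that the Takhtajan--Zograf metric is incomplete. Its expansion near a nodal surface was studied in \cite{OTW} and \cite{MZ}, and K\"ahler potentials were found in \cite{PTT}. These results concern local geometry and Chern classes, and we know of no earlier description of Takhtajan--Zograf distances in the large. Obitsu has asked whether the metric is negatively curved, as the Weil--Petersson metric is. In this article we find the counterpart of Theorem \ref{brock} and settle the large scale form of that question for all $(g,n)$.

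From now on $n\geq1$, and we put $\chi=2g-2+n$. Let $p$ be a puncture. Write $X\in\T$ as $\Hp/\Gamma$, in such a way that $\infty$ lies over $p$ and its stabilizer $\Gamma_\infty$ is generated by $T(z)=z+1$. For a harmonic Beltrami differential $\mu$ on $X$, set
\begin{equation}\label{def}
\|\mu\|_p^2=\int_X|\mu|^2E_p\,dA,\qquad E_p(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma z)^2,
\end{equation}
where $dA$ is the hyperbolic area element. Each $\|\cdot\|_p$ is a K\"ahler metric on $\T$, and the Takhtajan--Zograf metric is $\|\mu\|_{\TZ}^2=\sum_p\|\mu\|_p^2$. The corresponding distances are $d_p$ and $d_{\TZ}$. They coincide if $n=1$.

The vertices of the arc graph $\A_p$ are the essential simple arcs from $p$ to $p$, and disjoint arcs are joined by an edge. Its distance is $d_{\A}$. For $X\in\T$, let $\alpha_X$ be a shortest arc from $p$ to $p$, where length is measured outside the horocycle of length one. A constant is called \emph{absolute} if it does not depend on $S$.

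\begin{thm}\label{t1}
There is an absolute constant $C$ such that for all $X,Y\in\T$
$$
\frac{d_{\A}(\alpha_X,\alpha_Y)-1}{64\pi\chi}\ \leq\ d_p(X,Y)\ \leq\ C\,d_{\A}(\alpha_X,\alpha_Y)+C\sqrt{\log(2\pi\chi)}.
$$
Every vertex of $\A_p$ is within distance one of some $\alpha_X$. In particular $X\mapsto\alpha_X$ is a quasi-isometry from $(\T,d_p)$ to $\A_p$.
\end{thm}

Since arc graphs are hyperbolic, the restriction on $(g,n)$ in Theorem \ref{brock} disappears. Moreover, the hyperbolicity constant grows much more slowly than the distortion in Theorem \ref{t1}.

\begin{thm}\label{t2}
For every $S$ and $p$, the space $(\T,d_p)$ is $\delta$-hyperbolic with $\delta\leq C\log(2\pi\chi)$, where $C$ is absolute.
\end{thm}

Next we consider all the cusps together. Let $\mathcal W$ be the set of isotopy classes of connected essential subsurfaces, including $S$, which contain at least one puncture and are neither annuli nor pairs of pants. For $W\in\mathcal W$, let $d_W$ be the distance between subsurface projections to the curve graph of $W$ \cite{MM2}. Let $Q_X$ be a pants decomposition whose curves are no longer on $X$ than the Bers constant. We write $[t]_K=t$ if $t\geq K$, and $[t]_K=0$ otherwise. The rank of a metric space is the largest $k$ for which $\mathbb Z^k$ embeds in it quasi-isometrically.

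\begin{thm}\label{t3}
The metric $d_{\TZ}$ has the following properties.
\begin{enumerate}
\item For every sufficiently large $K$, up to multiplicative and additive constants depending on $S$ and $K$,
$$
d_{\TZ}(X,Y)\asymp\sum_{W\in\mathcal W}\big[d_W(Q_X,Q_Y)\big]_K.
$$
\item The rank of $(\T,d_{\TZ})$ is $\min\{n,\lfloor\chi/2\rfloor\}$ if $\chi\geq2$, and is $1$ for the once-punctured torus.
\item $(\T,d_{\TZ})$ is Gromov hyperbolic if and only if $n=1$ or $(g,n)\in\{(0,4),(0,5),(1,2),(1,3)\}$.
\end{enumerate}
\end{thm}

A mapping class $\phi$ which fixes $p$ is an isometry of $d_p$, with stable translation length $\tau_p(\phi)=\lim_{k\to\infty} d_p(X,\phi^kX)/k$. Combining Theorem \ref{t1} with a theorem of Futer and Schleimer \cite{FS}, we get a cusp version of Brock's volume theorem.

\begin{cor}\label{c1}
Let $\phi$ fix $p$, and let $W$ be the piece of its Nielsen--Thurston decomposition which contains $p$.
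\begin{enumerate}
\item If $\phi|_W$ is pseudo-Anosov, then $\tau_p(\phi)>0$. Otherwise the orbits of $\phi$ are $d_p$-bounded. In particular $(\T,d_p)$ has infinite diameter.
\item Suppose that $\phi$ is pseudo-Anosov on $S$, and let $\mathcal C$ be the maximal cusp at $p$ in its hyperbolic mapping torus. Then, with $C$ absolute,
$$
\frac{\tau_p(\phi)}{C\chi^4}\leq\area(\partial\mathcal C)\leq C\chi^3\,\tau_p(\phi).
$$
\end{enumerate}
\end{cor}

\begin{rem}
We make no assertion about the pointwise sign of the curvature, and we do not claim that the dependence on $\chi$ is optimal.
\end{rem}

The outline of the proof follows Brock \cite{Br1}: one covers $\T$ by sublevel sets of length functions, bounds their diameters, and shows that a short path stays near one of them. The two estimates needed for $d_p$ are proved in Sections 3 and 4. The first says that the metric collapses in every direction when the pair of pants around $p$ is pinched off. The second is a gradient bound for the lengths of arcs, with an absolute constant.

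\section{Preliminaries}

This section fixes notation and recalls the results to be quoted. A multicurve $\sigma$ is a nonempty set of disjoint, pairwise non-isotopic, essential and non-peripheral simple closed curves, and $\ell_\sigma$ is its total length. The ends of a pair of pants may be curves or punctures. Mapping classes preserve the orientation.

Whenever a puncture $p$ is fixed, $\Gamma$ is normalized as in \eqref{def} and $z=x+iy$. By Shimizu's lemma, the $\Gamma$-translates of the horoball $\{y>1\}$ are pairwise disjoint. A tangent vector to $\T$ has the form $\mu=y^2\bar q$, where $q=\sum_{k\geq1}a_ke^{2\pi ikz}$ is a cusp form of weight four for $\Gamma$. We have $\|\mu\|_{\WP}^2=\int_X|\mu|^2dA$, and unfolding \eqref{def} gives
\begin{equation}\label{unfold}
\|\mu\|_p^2=\int_0^\infty\!\!\int_0^1|\mu|^2\,dx\,dy.
\end{equation}

\begin{definition}
A $p$-arc is a homotopy class of essential arcs from $p$ to $p$, not necessarily simple. The geodesic representative of a $p$-arc $\alpha$ has a lift joining $\infty$ to $A\infty$, for some $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $c\neq0$. The $\lambda$-length of $\alpha$ is $\lambda_\alpha(X)=|c|$.
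\end{definition}

The distance between $\{y>1\}$ and its image under $A$ is $2\log\lambda_\alpha$. Thus $\lambda_\alpha\geq1$, and $\lambda_\alpha$ is Penner's $\lambda$-length \cite{Pe} for the horocycle of length one, up to normalization. The arc $\alpha_X$ is a $p$-arc minimizing $\lambda_\alpha(X)$.

If $\alpha$ is simple, a regular neighborhood of $\alpha\cup p$ is a pair of pants $R_\alpha$. Every pair of pants with $p$ as an end arises in this way. The non-peripheral boundary curves of $R_\alpha$ form a multicurve $\sigma_\alpha$. The next lemma is standard.

\begin{lem}\label{arcs}
Let $X\in\T$.
\begin{enumerate}
\item Let $\alpha$ be simple, and let $\ell_1,\ell_2$ be the lengths of the ends of $R_\alpha$ other than $p$, a puncture having length zero. Then $\pi_1(R_\alpha)$ is generated by $T$ and a matrix $A$ with $\tr A=-2\cosh(\ell_1/2)$ and lower left entry
$$
c=\lambda_\alpha=2\cosh(\ell_1/2)+2\cosh(\ell_2/2).
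$$
In particular $\ell_{\sigma_\alpha}\leq4\log\lambda_\alpha$.
\item A $p$-arc $\beta$ with $\lambda_\beta(X)<2\lambda_{\alpha_X}(X)$ does not cross $\alpha_X$. In particular $\alpha_X$ is simple.
\item $4\leq\lambda_{\alpha_X}(X)\leq2\pi\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $A$ so that $T$, $A$ and $TA$ represent the three ends, and choose its sign so that $c>0$. The arc $\alpha$ lifts to the geodesic from $\infty$ to $A\infty$. The product of the three boundary traces of a pair of pants is negative, and $\tr T=2$. The assertion now follows from $\tr(TA)=\tr A+c$.

(2) Put $\lambda=\lambda_{\alpha_X}(X)$. Two crossing lifts are the diagonals of an ideal quadrilateral whose sides project to $p$-arcs. The Ptolemy relation \cite{Pe} then gives $\lambda\lambda_\beta\geq2\lambda^2$.

(3) The lower bound follows from (1) and (2). The horoball $\{y>1/\lambda\}$ is disjoint from its translates, so its image in $X$ has area $\lambda$. The area of $X$ is $2\pi\chi$.
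\end{proof}

We need two facts about the Weil--Petersson metric. The first is proved in \cite{W87}. The second follows from the bound for the distance to a boundary stratum in \cite{W08}.

\begin{thm}\label{wp}
Let $\sigma$ be a multicurve.
\begin{enumerate}
\item Any two points of $\T$ are joined by a minimizing Weil--Petersson geodesic in $\T$, and $\ell_\sigma$ is convex along it.
\item There is an absolute constant $C_0$ such that, for all $X\in\T$ and $\epsilon>0$, some $X'\in\T$ satisfies $\ell_\sigma(X')\leq\epsilon$ and $d_{\WP}(X,X')\leq C_0\sqrt{\ell_\sigma(X)}$.
\end{enumerate}
\end{thm}

Let $B\in\Gamma$ be hyperbolic with translation length $\ell_B$, and let $\rho$ be the signed distance to its axis. In a coordinate in which the axis is the imaginary axis, Gardiner's formula \cite{Ga} reads $d\ell_B(\mu)=\frac2\pi{\rm Re}\int_{\Hp/\langle B\rangle}\mu\,z^{-2}\,dx\,dy$. Hence
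\begin{equation}\label{gard}
|d\ell_B(\mu)|\leq\frac2\pi\int_{\Hp/\langle B\rangle}\frac{|\mu|}{\cosh^2\rho}\,dA.
\end{equation}

Hyperbolicity of $\A_p$ is due to Masur and Schleimer \cite{MS}. The uniform statement below comes from the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}; see also \cite{AFP} for arcs with prescribed endpoints.

\begin{thm}\label{hyp}
The graph $\A_p$ is connected and $\delta_0$-hyperbolic, with $\delta_0$ absolute. Two vertices which cross $k$ times are at distance at most $k+1$.
\end{thm}

Finally, a length space which is quasi-isometric to a $\delta$-hyperbolic graph is $\delta'$-hyperbolic, where $\delta'$ depends only on $\delta$ and the quasi-isometry constants \cite{Va}.

\section{Degeneration of the Takhtajan--Zograf metric}

The aim of this section is the diameter bound of Proposition \ref{diam}. Propositions \ref{upper} and \ref{collapse} are uniform versions of behavior which is familiar from \cite{Ob} and \cite{OTW}. We prove them directly from \eqref{unfold}.

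\begin{lem}\label{tail}
There is an absolute constant $C_1$ such that, for $0<\eta\leq1$ and $\mu=y^2\bar q$,
$$
\int_0^\eta\!\!\int_0^1|\mu|^2dx\,dy\leq C_1\eta\,\|\mu\|_{\WP}^2,\qquad
\int_\eta^\infty\!\!\int_0^1|\mu|^2dx\,dy\leq C_1\max_{\im z=\eta}|q|^2.
$$
\end{lem}

\begin{proof}
The first integral equals $\int_X|\mu|^2E^\eta dA$, where $E^\eta(z)$ is the sum of those terms of $E_p(z)$ for which $\im\gamma z\leq\eta$. Such a term is $e^{-2t}$, where $t\geq t_0:=\log(1/\eta)$ is the distance from $z$ to the horoball $\gamma^{-1}\{y>1\}$. A horoball at distance at most $t$ from $z$ contains a ball of radius one inside $B(z,t+2)$. The horoballs are disjoint, so a comparison of areas shows that at most $Ce^t$ of them are within distance $t$ of $z$. Therefore
$$
E^\eta(z)\leq\sum_{k\geq0}Ce^{t_0+k+1}e^{-2(t_0+k)}\leq C_1\eta.
$$

The function $e^{-2\pi iz}q$ is periodic and holomorphic at $\infty$. By the maximum principle, $|q(z)|\leq e^{-2\pi(y-\eta)}\max_{\im z=\eta}|q|$ for $y\geq\eta$. Since $|\mu|^2=y^4|q|^2$, this gives the second inequality.
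\end{proof}

\begin{prop}\label{upper}
There is an absolute constant $C_2$ such that $\|\mu\|_p\leq C_2\|\mu\|_{\WP}$.
\end{prop}

\begin{proof}
Lemma \ref{tail} bounds the part of \eqref{unfold} where $y\leq1$. For $k\geq1$, the substitution $y=1+s/4\pi k$ gives
$$
\int_1^\infty y^4e^{-4\pi ky}dy\leq\frac{e^{-4\pi k}}{4\pi k}\int_0^\infty(1+s)^4e^{-s}ds\leq65\int_1^\infty y^2e^{-4\pi ky}dy.
$$
By Parseval's identity, the part of \eqref{unfold} where $y>1$ is thus at most $65\int_1^\infty\!\int_0^1|\mu|^2dA$. This is at most $65\|\mu\|^2_{\WP}$, because $\{y>1\}/\Gamma_\infty$ embeds in $X$.
\end{proof}

\begin{prop}\label{collapse}
Let $\alpha$ be a simple $p$-arc and let $\theta>0$. There is $\epsilon>0$ such that $\|\mu\|_p\leq\theta\|\mu\|_{\WP}$ for every tangent vector $\mu$ at every $X\in\T$ with $\ell_{\sigma_\alpha}(X)\leq\epsilon$.
\end{prop}

\begin{proof}
Suppose not. Then there are $X_j=\Hp/\Gamma_j$ with $\ell_{\sigma_\alpha}(X_j)\to0$, and $\mu_j=y^2\bar q_j$ with $\|\mu_j\|_{\WP}=1$ and $\|\mu_j\|_p>\theta$.

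Step 1: Let $A_j\in\Gamma_j$ be the matrix of Lemma \ref{arcs}(1). Conjugating by a real translation, we may assume that its diagonal entries are equal. Its trace tends to $-2$ and its lower left entry tends to $4$. Hence
$$
A_j\longrightarrow A_\infty=\begin{pmatrix}-1&0\\4&-1\end{pmatrix}.
$$
In $PSL_2(\mathbb R)$ the elements $T$ and $A_\infty$ generate $\Gamma_0(4)$, which uniformizes the thrice-punctured sphere.

Step 2: By \eqref{unfold} and Proposition \ref{upper},
$$
\int_0^\infty\!\!\int_0^1y^4|q_j|^2dx\,dy\leq C_2^2.
$$
So a subsequence of the periodic holomorphic functions $q_j$ converges locally uniformly on $\Hp$. The limit $q$ obeys the same integral bound, and it transforms with weight four under $T$ and $A_\infty$.

Step 3: We show that $q=0$. The integral bound forces $q$ to vanish at the cusp $\infty$. The mean value inequality on the Euclidean disc of center $z$ and radius $y/2$ gives $|q(z)|\leq Cy^{-3}$ for $y\leq1$. Let $N\in PSL_2(\mathbb R)$ send $\infty$ to a finite cusp of $\Gamma_0(4)$. If $w=u+iv$ with $u$ bounded and $v\to\infty$, then $\im Nw$ is comparable to $v^{-1}$, and $|N'(w)|$ is comparable to $v^{-2}$. Hence
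$$
|q(Nw)N'(w)^2|\leq Cv^3v^{-4}\longrightarrow0.
$$
Thus $q$ is a cusp form of weight four on the thrice-punctured sphere, and it vanishes identically.

Step 4: Along the subsequence, Lemma \ref{tail} now gives $\limsup\|\mu_j\|_p^2\leq C_1\eta$ for every $\eta\in(0,1]$. This contradicts $\|\mu_j\|_p>\theta$.
\end{proof}

For a nonempty set $P$ of punctures, let $d_P$ be the distance of the metric $\sum_{p\in P}\|\cdot\|_p^2$.

\begin{prop}\label{diam}
Let $\sigma$ be a multicurve such that each $p\in P$ lies in a component of $S\setminus\sigma$ which is a pair of pants. Then for all $X,Y\in\T$
$$
d_P(X,Y)\leq C_0C_2\sqrt{|P|}\,\Big(\sqrt{\ell_\sigma(X)}+\sqrt{\ell_\sigma(Y)}\Big).
$$
\end{prop}

\begin{proof}
Put $D=C_0(\sqrt{\ell_\sigma(X)}+\sqrt{\ell_\sigma(Y)})$ and fix $\theta>0$. For each $p\in P$ there is a simple $p$-arc $\alpha_p$ with $\sigma_{\alpha_p}\subset\sigma$. By Proposition \ref{collapse} there is $\epsilon>0$ such that $\|\cdot\|_p\leq\theta\|\cdot\|_{\WP}$ on $\{\ell_\sigma\leq\epsilon\}$, for all $p\in P$.

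Theorem \ref{wp}(2) gives points $X',Y'$ of this set with $d_{\WP}(X,X')+d_{\WP}(Y,Y')\leq D$. By Theorem \ref{wp}(1), the Weil--Petersson geodesic from $X'$ to $Y'$ stays in the set. Its length is at most $d_{\WP}(X,Y)+D$. Using Proposition \ref{upper} from $X$ to $X'$ and from $Y'$ to $Y$, we obtain
$$
d_P(X,Y)\leq\sqrt{|P|}\,\Big(C_2D+\theta\big(d_{\WP}(X,Y)+D\big)\Big).
$$
Now let $\theta\to0$.
\end{proof}

\section{Gradient estimate for $\lambda$-lengths}

Here we prove the estimate which bounds distances from below. The idea is to express $\lambda_\alpha$ through the length of a closed geodesic whose axis passes close to both horoballs at the ends of $\alpha$. Gardiner's kernel is then dominated by the Eisenstein weight.

\begin{prop}\label{grad}
For every $p$-arc $\alpha$ and every tangent vector $\mu$,
$$
|d(\lambda_\alpha^{-1})(\mu)|\leq8\|\mu\|_p.
$$
Thus $\lambda_\alpha^{-1}$ is $8$-Lipschitz on $(\T,d_p)$.
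\end{prop}

\begin{proof}
Step 1: Let $A\in\Gamma$ represent $\alpha$, and write $\lambda=\lambda_\alpha$. After conjugating by a real translation we have $A\infty=0$. Then
$$
A(z)=J(z+t),\qquad J(z)=-\frac1{\lambda^2z},
$$
for some $t\in\mathbb R$. The map $J$ is the half-turn about $i/\lambda$. The commutator
$$
B=TAT^{-1}A^{-1}=(TJT^{-1})J\in\Gamma
$$
is the product of the half-turns about $1+i/\lambda$ and $i/\lambda$. So $B$ is hyperbolic, and its axis contains these two points. The segment $I$ between them has length $\ell/2$, where $\ell=\ell_B$. It follows that $\cosh(\ell/2)=1+\lambda^2/2$, that is,
\begin{equation}\label{comm}
\lambda=2\sinh(\ell/4).
\end{equation}
The commutator is a fixed element of $\pi_1(S)$, so \eqref{comm} is an identity of functions on $\T$. The midpoint of $I$ is
$$
z_0=\tfrac12+iy_0,\qquad y_0=\sqrt{\tfrac14+\lambda^{-2}}>\tfrac12.
$$

Step 2: Let $F$ be the set of points whose orthogonal projection to the axis lies in $I$. Then $F\cup JF$ is a fundamental domain for $\langle B\rangle$. The function $|\mu|$ is $\Gamma$-invariant, so $|\mu|(Jz)=|\mu|(z-t)$. Thus \eqref{gard} gives
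$$
|d\ell(\mu)|\leq\frac2\pi\int_F\frac{m_1+m_2}{\cosh^2\rho}\,dA,\qquad m_1(z)=|\mu|(z),\quad m_2(z)=|\mu|(z-t).
$$
Both $m_1$ and $m_2$ have period one, and $\int_0^\infty\!\int_0^1m_i^2\,dx\,dy=\|\mu\|_p^2$ by \eqref{unfold}.

Step 3: Let $r(z)$ be the hyperbolic distance from $z$ to $z_0$. By the Cauchy--Schwarz inequality,
$$
\Big(\int_F\frac{m_i}{\cosh^2\rho}\,dA\Big)^2\leq\int_{\Hp}\frac{m_i^2}{\cosh^2r}\,dA\cdot\int_F\frac{\cosh^2r}{\cosh^4\rho}\,dA.
$$
For the first factor, note that
$$
\frac{dA}{\cosh^2r}=\frac{4y_0^2\,dx\,dy}{\big((x-\frac12)^2+y^2+y_0^2\big)^2}\leq f(x)\,dx\,dy,\qquad f(x)=\frac{4y_0^2}{\big((x-\frac12)^2+y_0^2\big)^2}.
$$
Since $f$ is unimodal,
$$
\sum_{k\in\mathbb Z}f(x+k)\leq\max f+\int_{\mathbb R}f=\frac4{y_0^2}+\frac{2\pi}{y_0}<29.
$$
So the first factor is at most $29\|\mu\|_p^2$.

For the second factor we use Fermi coordinates $(s,\rho)$ along the axis, centered at $z_0$. In them $F=\{|s|\leq\ell/4\}$, $dA=\cosh\rho\,d\rho\,ds$ and $\cosh r=\cosh s\cosh\rho$. The second factor is therefore
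$$
\pi\int_{-\ell/4}^{\ell/4}\cosh^2s\,ds=\pi\Big(\frac\ell4+\frac12\sinh\frac\ell2\Big)\leq\pi\sinh\frac\ell2.
$$
Altogether,
$$
|d\ell(\mu)|\leq\frac4\pi\sqrt{29\pi\sinh(\ell/2)}\,\|\mu\|_p.
$$

Step 4: By \eqref{comm} and $\lambda\geq1$, we have $\cosh(\ell/4)\leq\frac{\sqrt5}2\lambda$ and $\sinh(\ell/2)\leq\frac{\sqrt5}2\lambda^2$. Hence
$$
|d\lambda(\mu)|=\frac12\cosh(\ell/4)\,|d\ell(\mu)|\leq\frac{\sqrt5}{\pi}\Big(\frac{29\pi\sqrt5}2\Big)^{1/2}\lambda^2\|\mu\|_p\leq8\lambda^2\|\mu\|_p.\qedhere
$$
\end{proof}

\section{Coarse structure of Teichm\"uller space}

\subsection{Quasi-isometry with the arc graph}
In this subsection we prove Theorem \ref{t1}.

\begin{lem}\label{step}
If $d_p(X,Y)<1/(64\pi\chi)$, then $d_{\A}(\alpha_X,\alpha_Y)\leq1$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_X$, $\beta=\alpha_Y$ and $d=d_p(X,Y)$. By Lemma \ref{arcs}(3), $32d<\lambda_\alpha^{-1}(X)$. Applying Proposition \ref{grad} twice, and using that $\beta$ is shortest on $Y$, we get
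$$
\lambda_\beta^{-1}(X)\geq\lambda_\beta^{-1}(Y)-8d\geq\lambda_\alpha^{-1}(Y)-8d\geq\lambda_\alpha^{-1}(X)-16d>\tfrac12\lambda_\alpha^{-1}(X).
$$
By Lemma \ref{arcs}(2), the two arcs do not cross.
\end{proof}

\begin{lem}\label{edge}
There is an absolute constant $\Lambda_0$ such that, for adjacent vertices $\alpha,\beta$ of $\A_p$, some $X\in\T$ satisfies $\lambda_\alpha(X)\leq\Lambda_0$ and $\lambda_\beta(X)\leq\Lambda_0$.
\end{lem}

\begin{proof}
Take a regular neighborhood of $\alpha\cup\beta\cup p$, and add the complementary components which are discs or once-punctured discs. The result is an essential subsurface $\Sigma$ of negative Euler characteristic. There are finitely many ribbon graphs with one vertex and two edges. So the triple $(\Sigma,\alpha,\beta)$ has one of finitely many homeomorphism types, and this list does not depend on $S$.

For each type, fix a hyperbolic metric of finite area on $\Sigma$, with cusps at the punctures and with geodesic boundary curves of length one. Each component of $S\setminus\Sigma$ is an annulus or has negative Euler characteristic. Collapsing the annuli and gluing in hyperbolic metrics on the other components gives a point $X\in\T$. The numbers $\lambda_\alpha(X)$ and $\lambda_\beta(X)$ depend only on the metric chosen on $\Sigma$.
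\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Cut a path of length $L$ from $X$ to $Y$ into $\lfloor64\pi\chi L\rfloor+1$ pieces of equal length. Lemma \ref{step} applies to each piece, so $d_{\A}(\alpha_X,\alpha_Y)\leq64\pi\chi L+1$. This proves the lower bound.

Put $C_3=2C_0C_2$. For a vertex $\alpha$, Proposition \ref{diam} with $\sigma=\sigma_\alpha$ and Lemma \ref{arcs}(1) give
$$
d_p(X,Y)\leq C_3\Big(\sqrt{\log\lambda_\alpha(X)}+\sqrt{\log\lambda_\alpha(Y)}\Big).
$$
Let $\alpha=\alpha_0,\dots,\alpha_k=\beta$ be a geodesic in $\A_p$. For $1\leq j\leq k$, let $X_j$ be given by Lemma \ref{edge} for the pair $\alpha_{j-1},\alpha_j$. Put $X_0=X$ and $X_{k+1}=Y$. We apply the last inequality to $X_j$, $X_{j+1}$ and $\alpha_j$, and sum over $0\leq j\leq k$. This yields
\begin{equation}\label{chain}
d_p(X,Y)\leq C_3\Big(\sqrt{\log\lambda_\alpha(X)}+\sqrt{\log\lambda_\beta(Y)}+2\sqrt{\log\Lambda_0}\;d_{\A}(\alpha,\beta)\Big).
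\end{equation}
The upper bound follows by taking $\alpha=\alpha_X$, $\beta=\alpha_Y$ and using Lemma \ref{arcs}(3).

Finally, for each vertex $\alpha$ choose $Z_\alpha\in\T$ on which $\sigma_\alpha$ is so short that $\lambda_\alpha(Z_\alpha)<8$. By Lemma \ref{arcs}(2) and (3), $d_{\A}(\alpha,\alpha_{Z_\alpha})\leq1$.
\end{proof}

\subsection{Gromov hyperbolicity}
Hyperbolicity of $(\T,d_p)$ already follows from Theorems \ref{t1} and \ref{hyp}. For the logarithmic bound we use a criterion of Kapovich and Rafi \cite{KR}.

\begin{thm}\label{kr}
Let a graph $\Y$ be obtained from a connected $\delta_0$-hyperbolic graph $\A$ by adding edges. Suppose that every geodesic of $\A$ joining two vertices adjacent in $\Y$ has diameter at most $D$ in $\Y$. Then $\Y$ is $\delta_1$-hyperbolic, where $\delta_1$ depends only on $\delta_0$ and $D$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $M=\log(2\pi\chi)>1$, and let $Z_\alpha$ be the points chosen above. By \eqref{chain}, there is an absolute constant $C_4$ such that
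\begin{equation}\label{zz}
d_p(Z_\alpha,Z_\beta)\leq C_4\,d_{\A}(\alpha,\beta),\qquad d_p(X,Z_{\alpha_X})\leq C_4M.
\end{equation}
Form $\Y$ from $\A_p$ by joining $\alpha$ and $\beta$ whenever $d_p(Z_\alpha,Z_\beta)\leq3C_4M$. Then
\begin{equation}\label{yy}
\frac{d_p(Z_\alpha,Z_\beta)}{3C_4M}\leq d_{\Y}(\alpha,\beta)\leq\frac{d_p(Z_\alpha,Z_\beta)}{C_4M}+1.
\end{equation}
The left inequality is clear. For the right one, cut a path from $Z_\alpha$ to $Z_\beta$ into pieces of length at most $C_4M$, and apply the second inequality of \eqref{zz} at the interior cut points. By \eqref{zz} and \eqref{yy}, the map $\alpha\mapsto Z_\alpha$ is a quasi-isometry from $\Y$ to $(\T,d_p/M)$ with absolute constants. It remains to show that $\Y$ is hyperbolic with an absolute constant.

Let $\alpha,\beta$ be adjacent in $\Y$, and join $Z_\alpha$ to $Z_\beta$ by a path of length at most $4C_4M$. Lemma \ref{step} produces a path in $\A_p$ from $\alpha$ to $\beta$ of length at most $256\pi C_4\chi M+3$. Its interior vertices are arcs $\alpha_X$ with $X$ on the path in $\T$. So each of its vertices $\gamma$ satisfies $d_p(Z_\alpha,Z_\gamma)\leq5C_4M$.

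In a $\delta_0$-hyperbolic graph, a geodesic lies within distance $\delta_0\log_2L+1$ of any path of length $L\geq1$ with the same endpoints \cite[III.H.1.6]{BH}. Hence every vertex $\gamma'$ of a geodesic from $\alpha$ to $\beta$ in $\A_p$ is within $d_{\A}$-distance $CM$ of such a $\gamma$, with $C$ absolute. By \eqref{zz}, $d_p(Z_\alpha,Z_{\gamma'})\leq(5+C)C_4M$. By \eqref{yy}, $d_{\Y}(\alpha,\gamma')\leq C+6$. Theorems \ref{hyp} and \ref{kr} complete the proof.
\end{proof}

\subsection{The sum over all cusps}
We now turn to Theorem \ref{t3}. In this subsection constants may depend on $S$.

Let $\G$ be the following graph. Its vertices are the multicurves $\sigma$ such that every puncture lies in a component of $S\setminus\sigma$ which is a pair of pants. Two vertices are adjacent if their total intersection number is at most two. Every vertex is contained in a pants decomposition, and pants decompositions are vertices. Since the pants graph is connected, so is $\G$.

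The group $\Mod(S)$ has finitely many orbits on pairs of multicurves with bounded intersection number. Consequently, a bound on the intersection number of two vertices gives a bound on their distance in $\G$.

\begin{prop}\label{qi}
The map $X\mapsto Q_X$ is a quasi-isometry from $(\T,d_{\TZ})$ to $\G$.
\end{prop}

\begin{proof}
Let $L$ be the Bers constant \cite{Bu}. For a vertex $\sigma$, let $U(\sigma)$ be the nonempty set of $X\in\T$ on which every curve of $\sigma$ has length at most $L$. By Proposition \ref{diam}, these sets have uniformly bounded $d_{\TZ}$-diameter. There are finitely many orbits of edges, and $d_{\TZ}$ is invariant under $\Mod(S)$. So there is $D$ such that $U(\sigma)\cup U(\sigma')$ has diameter at most $D$ whenever $\sigma$ and $\sigma'$ are equal or adjacent. Since $X\in U(Q_X)$,
$$
d_{\TZ}(X,Y)\leq D\big(d_{\G}(Q_X,Q_Y)+1\big).
$$

Conversely, put $\Lambda=4\cosh(L/2)$ and suppose that $d_{\TZ}(X,Y)\leq1/(16\Lambda)$. For each puncture $p$, let $\alpha_p$ be the simple $p$-arc in the pair of pants of $Q_X$ which contains $p$. Lemma \ref{arcs}(1) gives $\lambda_{\alpha_p}(X)\leq\Lambda$. As $d_p\leq d_{\TZ}$, Proposition \ref{grad} gives $\lambda_{\alpha_p}(Y)\leq2\Lambda$.

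The multicurve $\sigma=\bigcup_p\sigma_{\alpha_p}$ is a vertex of $\G$ contained in $Q_X$. By Lemma \ref{arcs}(1), its curves have length at most $4\log(2\Lambda)$ on $Y$. The collar lemma bounds its intersection number with $Q_Y$. Hence $d_{\G}(Q_X,Q_Y)\leq N$ for a constant $N$. Subdividing paths, we find for all $X,Y$ that
$$
d_{\G}(Q_X,Q_Y)\leq N\big(16\Lambda\,d_{\TZ}(X,Y)+1\big).
$$

Finally, if $X\in U(\sigma)$, the collar lemma bounds $d_{\G}(\sigma,Q_X)$. So the map is coarsely surjective.
\end{proof}

The geometry of graphs such as $\G$ is described by Theorem 1.1 of Vokes \cite{Vo} and its corollaries, which build on \cite{MM2} and \cite{MS}. A \emph{witness} is a connected essential subsurface which is cut essentially by every vertex.

\begin{thm}\label{vokes}
Consider a connected graph whose vertices are multicurves on $S$, on which $\Mod(S)$ acts by isometries, and whose adjacent vertices have uniformly bounded intersection number. Suppose that no annulus is a witness, and let $\nu$ be the largest number of pairwise disjoint witnesses. Then, for all large $K$, the distance agrees up to multiplicative and additive constants with the sum of $[d_W]_K$ over all witnesses $W$. The rank of the graph is $\nu$, and the graph is Gromov hyperbolic if $\nu=1$.
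\end{thm}

\begin{proof}[Proof of Theorem \ref{t3}]
If $3g-3+n=1$, then $\G$ is quasi-isometric to the Farey graph, and the theorem follows from Proposition \ref{qi}. Assume from now on that $3g-3+n\geq2$.

We first check that the witnesses of $\G$ are exactly the members of $\mathcal W$. An annulus or a pair of pants is not cut by a pants decomposition containing its boundary. If $W$ contains no puncture, extend $\partial W$ to a pants decomposition and delete the curves interior to $W$. This gives a vertex which does not cut $W$. On the other hand, suppose that $W\in\mathcal W$ contains the puncture $p$, and that a vertex $\sigma$ does not cut $W$. Then $W$ lies in the component of $S\setminus\sigma$ containing $p$. That component is a pair of pants, which is impossible. Now (1) follows from Proposition \ref{qi} and Theorem \ref{vokes}.

Next we compute $\nu$. Every $W\in\mathcal W$ has Euler characteristic at most $-2$. Indeed, the only other possibility is a torus whose single end is a puncture, and then $S$ would be the once-punctured torus. Disjoint witnesses contain different punctures. Hence $\nu\leq k:=\min\{n,\lfloor\chi/2\rfloor\}$.

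For the reverse inequality we glue $S$ from pairs of pants $R_1,\dots,R_\chi$. If $g=0$, glue them in a chain. Every $R_j$ then contains a puncture. If $g\geq1$, glue them in a cycle, so that each has one free end. Declare $n$ of the free ends to be punctures, including those of $R_1,R_3,\dots,R_{2k-1}$, and glue the other $2g-2$ in pairs. In both cases, for $1\leq j\leq k$, the pants $R_{2j-1}$ and $R_{2j}$ joined along one curve form a four-holed sphere containing a puncture. These are $k$ disjoint witnesses. So $\nu=k$, and (2) follows.

A space of rank at least two is not hyperbolic. Thus $(\T,d_{\TZ})$ is hyperbolic exactly when $n=1$ or $\chi\leq3$, which is (3).
\end{proof}

\subsection{Translation lengths and cusp area}
It remains to prove Corollary \ref{c1}. Let $\A'_p$ be the graph of essential simple arcs with at least one endpoint at $p$, disjoint arcs being adjacent. Write $\tau_{\A}$ and $\tau_{\A'}$ for stable translation lengths on $\A_p$ and $\A'_p$. We use the following result of Futer and Schleimer \cite{FS}.

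\begin{thm}\label{fs}
Let $\phi$ be a pseudo-Anosov class fixing $p$, and let $\mathcal C$ be the maximal cusp at $p$ in its mapping torus. Then
$$
\frac{\tau_{\A'}(\phi)}{450\chi^4}\leq\area(\partial\mathcal C)\leq9\chi^2\,\tau_{\A'}(\phi).
$$
\end{thm}

\begin{proof}[Proof of Corollary \ref{c1}]
The arc $\phi^k\alpha_X$ is shortest on $\phi^kX$. So Theorem \ref{t1} gives
\begin{equation}\label{tl}
\frac{\tau_{\A}(\phi)}{64\pi\chi}\leq\tau_p(\phi)\leq C\,\tau_{\A}(\phi).
\end{equation}

(1) If $\phi|_W$ has finite order, then a power of $\phi$ fixes a simple $p$-arc in $W$. The orbits of $\phi$ are then bounded in $\A_p$, and hence in $(\T,d_p)$. Suppose that $\phi|_W$ is pseudo-Anosov. Every simple $p$-arc meets $W$ essentially. So subsurface projection is a coarsely Lipschitz, $\phi$-equivariant map from $\A_p$ to the curve graph of $W$ \cite{MM2}. On that graph $\phi|_W$ has positive stable translation length \cite{MM1}. Therefore $\tau_{\A}(\phi)>0$, and \eqref{tl} applies.

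(2) The inclusion $\A_p\subset\A'_p$ is $1$-Lipschitz. It has an equivariant retraction, which sends an arc from $p$ to another puncture $p'$ to the $p$-arc running along it, around $p'$ and back. The images of two disjoint arcs cross at most twice, so the retraction is $3$-Lipschitz by Theorem \ref{hyp}. Thus $\tau_{\A'}\leq\tau_{\A}\leq3\tau_{\A'}$. Together with \eqref{tl} and Theorem \ref{fs}, this proves (2).
\end{proof}

\end{document}
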